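\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\Step}[1]{\smallskip\noindent\underline{\textsf{Step #1}}:}

\begin{document}

\title{Gabber's presentation lemma in the Zariski topology over a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

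\begin{abstract}
We prove Gabber's presentation lemma Zariski locally over every henselian local ring, with no condition on the residue field, and for every finite set of points allowed by a count over finite fields. The lemma fails over every local ring which is not henselian. Over such a ring we give a necessary and sufficient condition for a presentation to exist. Over the local rings of global fields, such as $\mathbb Z_{(p)}$, we turn this condition into a system of linear equations and inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Gabber's presentation lemma realizes a smooth variety, near a point of a closed subvariety $Z$, as an \'etale neighbourhood of $Z$ in a relative affine line, in such a way that $Z$ is finite over the base of the line. It is the geometric input for many Gersten type theorems. Gabber \cite{Gab} proved it over infinite fields (see \cite[3.1.1]{CHK} for finite sets of points), and Hogadi and Kulkarni \cite{HK} proved it at one point over finite fields. In both cases the neighbourhood is Zariski open.

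Over a base ring, the known versions give something up. Schmidt and Strunk \cite{SS}, Deshmukh, Hogadi, Kulkarni and Yadav \cite{DHKY}, and Bouis and Kundu \cite[Corollary 2.2]{BK} work over increasingly general bases, but they pass to a Nisnevich neighbourhood of the point, even when the base is henselian; see also \cite{Dru}. Over Dedekind rings, the Zariski local results of \v{C}esnavi\v{c}ius \cite[4.1]{Ces} and \v{C}esnavi\v{c}ius and Fedorov \cite[2.3]{CF} give finiteness when $Z$ has codimension at least two. The version of Panin and Stavrova \cite{PS} treats divisors without giving finiteness. Liu's proof of the unramified Grothendieck--Serre conjecture \cite{Liu} circumvents this difficulty by working with relative surfaces. Bouis and Kundu remark that a Zariski local form of their theorem seems to need new ideas.

In this paper we determine when the full Zariski local statement holds over a local ring.

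\begin{definition}\label{def}
Let $R$ be a local ring, not necessarily noetherian, with residue field $k$. Let $X$ be a smooth affine $R$-scheme of pure relative dimension $d\geq 1$. Let $Z\subset X$ be a closed subscheme with $\dim Z_k<d$, and let $\Sigma$ be a non-empty finite set of closed points of $Z_k$. A \emph{presentation} of $(X,Z,\Sigma)$ consists of a Zariski open neighbourhood $U\subset X$ of $\Sigma$, an open subset $V\subset \A^{d-1}_R$ and an $R$-morphism $\Phi=(\Psi,\nu):U\to V\times\A^1=\A^1_V$ such that
\begin{enumerate}
\item $\Phi$ is \'etale,
\item $\Psi:Z\cap U\to V$ is finite,
\item $\Phi:Z\cap U\to\A^1_V$ is a closed immersion,
\item $\Phi^{-1}\Phi(Z\cap U)=Z\cap U$.
\end{enumerate}
\end{definition}

A presentation embeds $\Sigma$ in $\A^d_k$. It therefore forces the following condition, an instance of the finite field obstruction of \cite[\S 2]{CF}.
\begin{enumerate}
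\item[(E)] Either $k$ is infinite, or for every $j$ the set $\Sigma$ has at most as many points of degree $j$ as $\A^d_k$.
\end{enumerate}
Condition (E) always holds when $\Sigma$ is a single point. Our main result is the following.

\begin{theorem}\label{main}
If $R$ is henselian, then $(X,Z,\Sigma)$ has a presentation if and only if \textup{(E)} holds. If $R$ is not henselian, then for every $d\geq1$ there is a triple $(X,Z,\{x\})$, with $Z$ smooth over $R$, which has no presentation.
\end{theorem}

\begin{remark}
Taking for $R$ a finite field and for $\Sigma$ one point gives \cite[Theorem 1.1]{HK}, which we do not use. Non-closed points of $Z_k$ may be added to $\Sigma$ freely in the first assertion: replace them by closed specializations, of large and pairwise distinct degrees if $k$ is finite. Over an arbitrary base scheme, Theorem \ref{main} shows that Nisnevich localization is needed on the base only (Corollary \ref{nis}).
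\end{remark}

To say what happens over the other local rings, call $T$ a \emph{finite slice} of $Z$ if $T$ is finite over $R$ and is the zero scheme of $d-1$ functions on some open subscheme of $Z$.

\begin{theorem}\label{criterion}
Let $R$ be any local ring and let $d\geq2$. Then $(X,Z,\Sigma)$ has a presentation if and only if \textup{(E)} holds and $\Sigma$ is contained in a finite slice of $Z$.
\end{theorem}

For $d=1$ see Remark \ref{done}. Over arithmetic bases the existence of a finite slice is a numerical question. Let $R$ be the local ring of a global field $K$ at a non-archimedean place $v$, and let $\Omega$ be an algebraic closure of $K_v$. Assume that $\dim Z_K<d$; this is achieved by discarding components of $X$ with empty closed fibre. Call two irreducible components of $Z_\Omega$ \emph{conjugate} if they lie over the same component of $Z_K$. A $(d-1)$-dimensional component $Y$ of $Z_\Omega$ specializes to an effective divisor $\spc(Y)$ on $X_{\bar k}$. A \emph{weight} is a function $w$ from the set of $(d-1)$-dimensional components of $Z_k$ to $\mathbb Z_{\geq0}$. We give each $(d-1)$-dimensional component of $Z_{\bar k}$ the weight of its image, and extend $w$ to divisors by linearity.

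\begin{theorem}\label{global}
Let $R$ be as above and let $d\geq2$. Then $(X,Z,\Sigma)$ has a presentation if and only if \textup{(E)} holds and there is a weight $w$ such that
\begin{enumerate}
\item[(a)] $w$ is positive on the components which meet $\Sigma$,
\item[(b)] $w(\spc Y)=w(\spc Y')$ whenever $Y$ and $Y'$ are conjugate.
\end{enumerate}
In particular, if the $(d-1)$-dimensional components of $Z_K$ are geometrically irreducible, then \textup{(E)} suffices.
\end{theorem}

Condition (b) can fail over $\mathbb Z_{(5)}$, and the last assertion is false over $\mathbb C[\tau]_{(\tau)}$; see Examples \ref{exfive} and \ref{exell}.

The proofs go through two reductions. In Section \ref{secred} we show that it is enough to find a neighbourhood of $\Sigma$ in $Z$ which is finite over $\A^{d-1}_R$. For finite $k$ we perturb \'etale coordinates by $p$-th powers, a device used in \cite{Poo} and \cite{HK}, and a first moment estimate then suffices. In Section \ref{secslice} we construct such a neighbourhood from a finite slice. As in the work of Levine \cite[10.2.2]{Lev} and Kai \cite[4.1]{Kai}, we fibre $Z$ in curves and use the linear system of a divisor which is finite over the base of the fibration. Those authors produce the divisor by a Nisnevich base change. Our observation is that the exceptional divisor of the fibration can be made to play this role, so that no base change is needed. (Exceptional divisors also serve as multisections in Artin's good neighbourhoods \cite[XI]{SGA}.) Finite slices are constructed in Section \ref{sechens} for henselian rings, and in Section \ref{secglob} for local rings of global fields, using a theorem of Moret-Bailly.

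\section{Reduction to Noether normalization}\label{secred}

This section is devoted to Proposition \ref{reduction}, which removes the ambient scheme $X$ from the problem.

\begin{notation}
We keep the notation of Definition \ref{def} and put $n=d-1$.
\begin{enumerate}
\item $\ZZ(f_1,\dots,f_i)$ is the zero scheme of the functions or sections $f_1,\dots,f_i$.
\item An $R$-scheme is \emph{$n$-finite} if it admits a finite $R$-morphism to $\A^n_R$.
\item Given a closed embedding $X\subset\A^N_R$, we write $W_e$ for the space of polynomials of degree at most $e$ on $\A^N$.
\end{enumerate}
Over any field, $W_e$ surjects onto the ring of functions of every finite subscheme of $\A^N$ of length at most $e+1$ \cite[Lemma 2.1]{Poo}. We often use that a finite subset of an open set in an affine scheme lies in a principal open subset of that open set.
\end{notation}

\begin{proposition}\label{reduction}
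If $(X,Z,\Sigma)$ has a presentation, then \textup{(E)} holds and $\Sigma$ has an $n$-finite open neighbourhood in $Z$. Conversely, suppose that \textup{(E)} holds and that $Z_1\subset Z$ is an $n$-finite open neighbourhood of $\Sigma$. If $n=0$, suppose also that $(Z_1)_k=\Sigma$ as sets. Then $(X,Z,\Sigma)$ has a presentation.
\end{proposition}

We need three lemmas. The first shows that $n$-finiteness survives a mild shrinking.

\begin{lemma}\label{shrink}
Let $Y$ be finite over $\PP^n_R$ or over $\A^n_R$, and let $\Xi$ be the set of generic points of the $n$-dimensional components of $Y_k$. Let $\Sigma\subset Y$ be a finite set.
\begin{enumerate}
\item[(a)] Every open subset $Y'\subset Y$ containing $\Sigma\cup\Xi$ contains an $n$-finite open neighbourhood of $\Sigma$. If $Y$ is finite over $\A^n_R$, this neighbourhood can be taken principal in $Y$.
\item[(b)] Suppose that $Y$ is an $n$-finite open subscheme of $Z$. Then every open subset $X_0\subset X$ containing $\Sigma\cup\Xi$ contains an affine open neighbourhood $X'$ of $\Sigma$ such that $Z\cap X'$ is $n$-finite and contained in $Y$.
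\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y$ be finite over $\PP^n_R$, and let $L$ be the pullback of $\sO(1)$, which is ample. By \cite[II, 4.5.4]{EGA}, some positive power of $L$ has a section $s_0$ whose non-vanishing locus $Y_{s_0}$ satisfies $\Sigma\cup\Xi\subset Y_{s_0}\subset Y'$. Thus $\dim\ZZ(s_0)_k\leq n-1$. By the same reference, choose successively sections $s_1,\dots,s_n$ of positive powers of $L$, with $s_i$ non-zero at the generic points of $\ZZ(s_0,\dots,s_{i-1})_k$. The scheme $\ZZ(s_0,\dots,s_n)$ is proper with empty closed fibre, hence empty. After raising the $s_i$ to powers of a common degree, we get a proper morphism $Y\to\PP^n_R$. Its fibres are finite because $L$ is ample, so it is finite. The preimage of $\A^n_R$ is $Y_{s_0}$.

Now let $Y$ be finite over $\A^n_R$. By Zariski's main theorem \cite[IV, 18.12.13]{EGA}, $Y$ is open in a scheme $\overline Y$ finite over $\PP^n_R$. Replacing $\overline Y$ by the schematic closure of $Y$, we may assume that $Y$ is the preimage of $\A^n_R$. The $n$-dimensional components of $\overline Y_k$ dominate $\PP^n_k$, so their generic points are the points of $\Xi$. Apply the first case to $\overline Y$. The resulting neighbourhood is principal in $Y$, because $L$ is trivial on $Y$.

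(b) Choose a principal open $X_g$ with $\Sigma\cup\Xi\subset X_g\subset X_0\setminus(Z\setminus Y)$. By (a) there is $u\in\sO(Y)$ such that $Y_u$ is $n$-finite and $\Sigma\subset Y_u\subset Z\cap X_g$. Lift $u|_{Z\cap X_g}$ to $X_g$, and let $X'$ be the non-vanishing locus of the lift.
\end{proof}

The second lemma is a form of the usual trick for Noether normalization, with a bound on the degree.

\begin{lemma}\label{perturb}
Let $B=R[x_1,\dots,x_N]/I$ and $h_1,\dots,h_n\in B$. Suppose that $B$ is generated as an $R[h_1,\dots,h_n]$-module by $u_1=1,u_2,\dots,u_m$. There is an integer $c\geq1$ with the following property. If $b_1,\dots,b_n\in W_e$ and $M>ce$, then $B$ is generated by $mM^n$ elements as a module over $R[h_1^M+b_1,\dots,h_n^M+b_n]$.
\end{lemma}

\begin{proof}
Let $B_j$ be the $R$-span of the elements $h^\alpha u_l$ with $|\alpha|\leq j$. Choose $c$ such that all $x_iu_l$ lie in $B_c$. Then $b_iB_j\subset B_{j+ce}$ for all $j$. Put $\psi_i=h_i^M+b_i$. If $\alpha_i\geq M$, substituting $h_i^M=\psi_i-b_i$ gives
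$$h^\alpha u_l\in\psi_iB_{|\alpha|-1}+B_{|\alpha|-1}.$$
By induction on $|\alpha|$, the $h^\alpha u_l$ with all $\alpha_i<M$ generate $B$.
\end{proof}

The third lemma is the argument of \cite[3.5.1]{CHK}; compare \cite[\S 3]{HK}.

\begin{lemma}\label{nakayama}
Let $\Phi=(\Psi,\nu):X\to\A^n_R\times\A^1$ be an $R$-morphism such that $\Psi|_Z$ is finite. Put $\Lambda=\Psi(\Sigma)$ and $F=Z\cap\Psi^{-1}(\Lambda)$. If $\Phi_k$ is \'etale at the points of $F$ and injective on $F(\bar k)$, then $\Phi$ restricts to a presentation of $(X,Z,\Sigma)$.
\end{lemma}

\begin{proof}
By the Jacobian criterion, $\Phi$ is \'etale at the points of $F$. The map $F\to\A^1_\Lambda$ is finite, unramified and radicial, hence a closed immersion. So the cokernel of $\sO(\A^d_R)\to\sO(Z)$, a finite $\sO(\A^n_R)$-module, has zero fibres along $\Lambda$. By Nakayama's lemma it vanishes on an affine open neighbourhood $V$ of $\Lambda$. As $\Psi|_Z$ is closed, we may shrink $V$ so that $\Phi$ is \'etale along $Z_V=Z\cap\Psi^{-1}(V)$. Then (1)--(3) hold for the \'etale locus $U_0$ of $\Phi$ in $\Psi^{-1}(V)$. The separated \'etale morphism $U_0\cap\Phi^{-1}\Phi(Z_V)\to\Phi(Z_V)$ has the section $Z_V$, which is therefore open and closed in its source. Deleting the complement of this section from $U_0$ gives (4).
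\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Given a presentation, we have already noted (E). By Lemma \ref{shrink}(a) for $Y=\A^n_R$, the set $V$ contains an $n$-finite open neighbourhood of $\Psi(\Sigma)$. Its preimage in $Z\cap U$ is $n$-finite.

We prove the converse. By Lemma \ref{shrink}(b), we may shrink $X$ so that there are $h_1,\dots,h_n\in\sO(X)$ which make $Z$ finite over $\A^n_R$. Fix a closed embedding $X\subset\A^N_R$, and let $m$ and $c$ be as in Lemma \ref{perturb} for $B=\sO(Z)$. It suffices to find a map $\Phi$ as in Lemma \ref{nakayama}.

\Step{1} Suppose that $k$ is infinite. Put $M=2c+1$, and for $b\in W_2^d$ let
$$\Phi=(h_1^M+b_1,\dots,h_n^M+b_n,\,b_d).$$
Then $\Psi|_Z$ is finite by Lemma \ref{perturb}. Over $\bar k$, a quadratic polynomial can have arbitrary values at three distinct points. It can also have an arbitrary value and differential at one point together with an arbitrary value at a second point. Fix $x\in\Sigma(\bar k)$, and consider the following conditions on $b\in W_2^d(\bar k)$, where $z,z'\in Z(\bar k)\setminus\{x\}$ are distinct.
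\begin{enumerate}
\item[(i)] $d\Phi$ is singular at $x$.
\item[(ii)] $\Psi(z)=\Psi(x)$, and either $d\Phi$ is singular at $z$ or $\nu(z)=\nu(x)$.
\item[(iii)] $\Psi(z)=\Psi(z')=\Psi(x)$ and $\nu(z)=\nu(z')$.
\end{enumerate}
For fixed $z$ and $z'$ they have codimension $1$, $n+1$ and $2n+1$ respectively. Since $\dim Z_k\leq n$, all $b$ which satisfy one of them for some $x,z,z'$ lie in a proper closed subset. Choose a $k$-point outside it and lift it to $W_2^d(R)$. The resulting $\Phi$ satisfies the hypotheses of Lemma \ref{nakayama}.

\Step{2} From now on $k=\mathbb F_q$, of characteristic $p$. By (E) there is a closed immersion $\iota:\Sigma\to\A^d_k$. Let $\Lambda\subset\A^n_k$ be the projection of $\iota(\Sigma)$, and put $\lambda=\#\Sigma(\bar k)$. We claim that $X$ could have been shrunk so that, in addition,
\begin{enumerate}
\item[(i)] there is an \'etale map $(a_1,\dots,a_d):X_k\to\A^d_k$,
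\item[(ii)] every closed point $z\in Z_k\setminus\Sigma$ satisfies $\#k(z)^n>\lambda$.
\end{enumerate}
Indeed, let $\Xi$ be as in Lemma \ref{shrink} for $Y=Z_1$. Since $k$ is perfect, the Chinese remainder theorem gives functions $a_i$ which are \'etale coordinates at closed specializations of all points of $\Sigma\cup\Xi$. Remove from $X$ the locus in $X_k$ where they are not \'etale coordinates. If $n\geq1$, remove also the finitely many points violating (ii), none of which is in $\Xi$. Then apply Lemma \ref{shrink}(b). If $n=0$, condition (ii) is vacuous by hypothesis.

\Step{3} We construct $\Psi$. Since $\sO(Z)$ has $m$ generators over $R[h_1,\dots,h_n]$, we have $\#Z(\mathbb F_{q^j})\leq mq^{nj}$ for all $j$. Choose $r\geq2$, at least as large as the degrees of the points of $\Sigma$, such that
$$2m\lambda\sum_{j>r}q^{-j}<1 .$$
For each closed point $z\in Z_k$ of degree at most $r$, fix a value $v_z\in\A^n(k(z))$. If $z\in\Sigma$, let it be the projection of $\iota(z)$. Otherwise let it be any value not lying over $\Lambda$, which exists by (ii). Let $\delta$ be the sum of the degrees of these points.

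Take $e>\delta$ such that the $a_i$ come from $W_{pe}$, and put $M=p(ce+1)$. For $\beta\in W_e^n(k)$ define
$$\Psi_\beta=(h_i^M+a_i+\beta_i^p)_{1\leq i\leq n}:X_k\to\A^n_k,\qquad F_\beta=Z_k\cap\Psi_\beta^{-1}(\Lambda).$$
Frobenius is bijective on each $k(z)$, so prescribing $\Psi_\beta(z)$ amounts to prescribing $\beta(z)$. Hence the $\beta$ with $\Psi_\beta(z)=v_z$ for all $z$ of degree at most $r$ form a non-empty affine subspace. Choose $\beta$ uniformly at random in it. The points of $F_\beta$ of degree at most $r$ are exactly those of $\Sigma$.

Let $N_j$ be the number of $\bar k$-points of $F_\beta$ of degree exactly $j$. If $z$ has degree $j$ with $r<j\leq e-\delta$, then $\Psi_\beta(z)$ is uniformly distributed in $k(z)^n$. So $z\in F_\beta$ with probability at most $\lambda q^{-nj}$, and the expectation of $N_j$ is at most $m\lambda$. By Markov's inequality, $N_j>q^j/2$ with probability at most $2m\lambda q^{-j}$. If $j>e-\delta$, Lemma \ref{perturb} gives
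$$N_j\leq\lambda mM^n\leq q^{e-\delta}/2\leq q^j/2$$
for every $\beta$, provided that $e$ is large. By the choice of $r$, there is therefore a $\beta$ such that $N_j\leq q^j/2$ for all $j>r$.

\Step{4} For $j\geq3$, the field $\mathbb F_{q^j}$ has at least $q^j-2q^{\lfloor j/2\rfloor}\geq q^j/2$ elements of degree exactly $j$. Thus the reduced scheme $F_\beta\setminus\Sigma$ has a closed immersion in $\A^1_k$. Choose $\gamma\in\sO(X_k)$ such that $\nu=a_d+\gamma^p$ induces this immersion on $F_\beta\setminus\Sigma$ and the last coordinate of $\iota$ on $\Sigma$. The map $(\Psi_\beta,\nu)$ is \'etale on $X_k$, since it has the same differential as $(a_1,\dots,a_d)$. It embeds both $\Sigma$ and $F_\beta\setminus\Sigma$. The two images are disjoint, because their points have degrees $\leq r$ and $>r$ respectively.

Finally, lift $a_i+\beta_i^p$ to $b_i\in W_{pe}(R)$, put $\Psi=(h_i^M+b_i)_i$, and lift $\nu$ arbitrarily. Then $\Psi|_Z$ is finite by Lemma \ref{perturb}, and Lemma \ref{nakayama} applies.
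\end{proof}

\begin{remark}\label{done}
For $d=1$ and any local ring $R$, a presentation exists if and only if $\Sigma$ has an open neighbourhood in $Z$ which is finite over $R$ and whose closed fibre satisfies (E). Necessity is clear. For sufficiency, apply Proposition \ref{reduction} with this closed fibre in place of $\Sigma$.
\end{remark}

\section{Reduction to finite slices}\label{secslice}

We now show that finiteness of a single fibre is enough for a local Noether normalization. No smoothness or flatness is assumed in this section.

\begin{theorem}\label{noether}
Let $Z$ be an affine scheme of finite type over a local ring $R$, let $\Sigma$ be a finite set of closed points of $Z_k$, and let $n\geq0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ has an $n$-finite open neighbourhood in $Z$.
\item[(b)] There are functions $f_1,\dots,f_n$ on an open subscheme of $Z$ such that $\ZZ(f_1,\dots,f_n)$ is finite over $R$ and contains $\Sigma$.
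\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{criterion}]
Combine Proposition \ref{reduction} with Theorem \ref{noether}.
\end{proof}

The proof of Theorem \ref{noether} uses the following lemma on curves twice, over two different rings. The method is that of contractions of relative curves; compare \cite[\S 6.7]{BLR}, \cite[10.2.2]{Lev} and \cite[4.1]{Kai}.

\begin{lemma}\label{curve}
Let $A$ be a noetherian local ring with residue field $\kappa$. Let $C$ be an affine $A$-scheme of finite type, and let $t\in\sO(C)$ be such that $D=\ZZ(t)$ is finite over $A$. Let $\Sigma$ be a finite set of closed points of $C_\kappa$. Suppose that every positive-dimensional component of $C_\kappa$ which meets $\Sigma$ also meets $D$. Then $\Sigma$ has an open neighbourhood in $C$ which is finite over $\A^1_A$. If $\Sigma\cap D=\emptyset$, this neighbourhood can be taken disjoint from $D$.
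\end{lemma}

\begin{proof}
\Step{1} Embed $C$ as an open subscheme of a projective $A$-scheme $\overline C$. Being finite over $A$, the scheme $D$ is closed in $\overline C$. Glue the trivial line bundles on $C$ and $\overline C\setminus D$ by means of $t$. This gives a line bundle $L$ with a section $\sigma$ which equals $t$ on $C$ and has zero scheme $D$.

The kernel and cokernel of $\sigma:L^{m-1}\to L^m$ are supported on the affine scheme $D$, so they have no higher cohomology. We obtain exact sequences
$$H^0(\overline C,L^m)\to H^0(D,L^m|_D)\to H^1(\overline C,L^{m-1})\to H^1(\overline C,L^m)\to0 .$$
Since $H^1(\overline C,\sO)$ is a noetherian module, the surjections on the right are bijective for large $m$. The first map is then surjective. As $L|_D$ is trivial, some section $\tau$ of $L^m$ has no zero on $D$. We get a proper morphism
$$g=(\sigma^m:\tau):\overline C\to\PP^1_A,$$
and the preimage of the section $(0:1)$ is $D$ as a set.

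\Step{2} Let $Q\subset C$ be the open set of points which are isolated in their fibre under $g$. It contains $D$. We claim that it contains $\Sigma$. If $x\in\Sigma\setminus Q$, then $g$ is constant on an irreducible closed subset $B\subset C_\kappa$ of positive dimension through $x$. A component of $C_\kappa$ containing $B$ meets $D$ in a non-empty finite set, defined by one equation. So this component has dimension one and equals $B$. Thus $B$ meets $D$, and since $g$ is constant on $B$ we get $B\subset D$. This is absurd.

\Step{3} Let $\overline C\to C'\to\PP^1_A$ be the Stein factorization of $g$. By Zariski's main theorem \cite[III, 4.4.1]{EGA}, the first map identifies $Q$ with an open subscheme of $C'$. The first map is also surjective, so the preimage of $(0:1)$ in $C'$ is the set $D\subset Q$. Every one-dimensional component of $C'_\kappa$ surjects onto $\PP^1_\kappa$. It therefore meets $D$ without being contained in $D$, and its generic point lies in $Q\setminus D$. Now apply Lemma \ref{shrink}(a) to $C'$, with $Y'=Q$, or with $Y'=Q\setminus D$ if $\Sigma\cap D=\emptyset$.
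\end{proof}

\begin{proof}[Proof of Theorem \ref{noether}]
Assume (a), with finite map $(h_1,\dots,h_n)$. Choose monic polynomials $P_i$ over $R$ such that $P_i(h_i)$ vanishes on $\Sigma$. The functions $f_i=P_i(h_i)$ satisfy (b).

Assume (b), and put $T=\ZZ(f_1,\dots,f_n)$. There is nothing to prove for $n=0$, so let $n\geq1$.

\Step{1} We reduce to noetherian $R$. An open set containing $T_k$ contains $T$. So, after passing to a principal open subset, we may assume that the $f_i$ are defined on $Z=\Spec R[x_1,\dots,x_N]/I$. Represent them by polynomials. Since $T$ is finite, $I$ contains elements
$$P_j(x_j)-\sum_ic_{ij}f_i\qquad(1\leq j\leq N),$$
where the $P_j$ are monic and $c_{ij}\in R[x_1,\dots,x_N]$. Choose a noetherian local subring $R_0$, dominated by $R$, which contains the coefficients of all $P_j$, $c_{ij}$ and $f_i$. The displayed elements define a closed subscheme $Z_0\subset\A^N_{R_0}$, and (b) holds for $Z_0$ and the image of $\Sigma$. As $Z$ is closed in $Z_0\otimes_{R_0}R$, assertion (a) for $Z_0$ implies (a) for $Z$.

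\Step{2} We move the slice away from $\Sigma$. Put $C_0=\ZZ(f_1,\dots,f_{n-1})$. Lemma \ref{curve}, for $A=R$ and $t=f_n$, gives an open neighbourhood $C_1\subset C_0$ of $\Sigma$ and a finite map $h:C_1\to\A^1_R$. Choose a non-constant monic polynomial $P$ over $R$ such that $P(h)$ has no zero in $\Sigma$. Then $D_0=\ZZ(P(h))\subset C_1$ is finite over $R$. It meets every positive-dimensional component of $(C_1)_k$, since such a component surjects onto $\A^1_k$.

Replace $Z$ by a principal open subset which contains $\Sigma\cup(D_0)_k$ and avoids $C_0\setminus C_1$. Lift $P(h)$ to $t\in\sO(Z)$. We now have the following.
\begin{enumerate}
\item[(i)] $D_0=\ZZ(f_1,\dots,f_{n-1},t)$ is finite over $R$.
\item[(ii)] $\Sigma\subset C_0\setminus D_0$.
\item[(iii)] $D_0$ meets every positive-dimensional component of $(C_0)_k$.
\end{enumerate}

\Step{3} Let $y_1,\dots,y_{n-1}$ be the coordinates of $\A^{n-1}_R$, and put
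$$C=\ZZ(f_1-y_1t,\dots,f_{n-1}-y_{n-1}t)\subset Z\times_R\A^{n-1}_R .$$
The first projection identifies the open set $\{t\neq0\}$ of $C$ with the open set $Z_t$ of $Z$. The zero scheme of $t$ on $C$ is $D_0\times_R\A^{n-1}_R$, which is finite over $\A^{n-1}_R$ by (i). The fibre of $C$ over the origin $o$ of $\A^{n-1}_k$ is $(C_0)_k$, and by (ii) the set $\Sigma\subset Z_t$ lies in this fibre.

Let $A$ be the local ring of $\A^{n-1}_R$ at $o$. By (iii), Lemma \ref{curve} applies to $C_A$ and $t$. It gives an open neighbourhood of $\Sigma$ in $C_A\setminus\ZZ(t)$ which is finite over $\A^1_A$. Spreading out, we find an open neighbourhood $V\subset\A^{n-1}_R$ of $o$ and an open neighbourhood $Z'\subset Z_t$ of $\Sigma$ with a finite map $Z'\to\A^1_V$, under which $\Sigma$ lies over $o$. By Lemma \ref{shrink}(a), we may shrink $V$ around $o$, and $Z'$ accordingly, so that $V$ is $(n-1)$-finite. Then $Z'$ is $n$-finite.
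\end{proof}

\section{Henselian local rings}\label{sechens}

Over a henselian ring finite slices always exist. This gives the following Noether normalization theorem, from which we deduce Theorem \ref{main}.

\begin{theorem}\label{hensnoether}
Let $Z$ be an affine scheme of finite type over a henselian local ring $R$, with $\dim Z_k\leq n$. Then every finite set $\Sigma$ of closed points of $Z_k$ has a Zariski open neighbourhood in $Z$ which is finite over $\A^n_R$. If $n=0$, its closed fibre can be taken to be $\Sigma$.
\end{theorem}

\begin{proof}
By prime avoidance, choose successively $f_1,\dots,f_n\in\sO(Z)$ vanishing on $\Sigma$, such that $f_i$ does not vanish identically on any positive-dimensional component of $\ZZ(f_1,\dots,f_{i-1})_k$. Then $T=\ZZ(f_1,\dots,f_n)$ has finite closed fibre. By \cite[IV, 18.5.11]{EGA}, we have $T=T_1\sqcup T_2$, where $T_1=\coprod_{x\in\Sigma}\Spec\sO_{T,x}$ is finite over $R$. On $Z\setminus T_2$ the $f_i$ cut out $T_1$, so Theorem \ref{noether} applies. For $n=0$, take $T_1$ itself.
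\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Proposition \ref{reduction} and Theorem \ref{hensnoether}.

Suppose that $R$ is not henselian. Then some monic $P\in R[y]$ has a simple root $a\in k$ which does not lift to a root in $R$. Let $G\in R[y]$ lift the polynomial $P/(y-a)\in k[y]$. Put $X_1=\Spec R[y,1/GP']$ and $Z_1=\ZZ(P)\subset X_1$. The scheme $Z_1$ is \'etale over $R$, its closed fibre is the rational point $a$, and $Z_1(R)=\emptyset$. Take
$$X=X_1\times_R\A^n_R,\qquad Z=Z_1\times_R\A^n_R,\qquad x=(a,0).$$

If there were a presentation, then $x$ would have an $n$-finite open neighbourhood $Z'\subset Z$. As $Z'$ is smooth of relative dimension $n$, the fibrewise criterion for flatness shows that $Z'\to\A^n_R$ is finite locally free. Let $Z_2$ be the image of $Z'$ in $Z_1$, an open neighbourhood of $a$. Over the henselization $R^h$ we have
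$$Z_2\otimes_RR^h=\Spec R^h\sqcup Z_3,$$
where $Z_3$ has empty closed fibre. The preimage of $Z_3$ in $Z'\otimes_RR^h$ is finite locally free over the connected scheme $\A^n_{R^h}$ and has empty closed fibre. So it is empty, and hence so is $Z_3$. By faithfully flat descent, $Z_2\to\Spec R$ is an isomorphism. This contradicts $Z_1(R)=\emptyset$.
\end{proof}

\begin{corollary}\label{nis}
Let $X\to S$ be a smooth morphism of schemes of relative dimension $d\geq1$, and let $Z\subset X$ be closed. Let $x\in Z$ lie over $s\in S$, with $\dim Z_s<d$. After base change to a Nisnevich neighbourhood of $s$, there are a Zariski open neighbourhood $U\subset X$ of $x$, an open subset $V\subset\A^{d-1}_S$ and a map $\Phi:U\to\A^1_V$ satisfying \textup{(1)--(4)} of Definition \ref{def}.
\end{corollary}

\begin{proof}
We may assume that $S$ and $X$ are affine and, by specializing, that $x$ is closed in $X_s$. Conditions (1)--(4) pass from $Z$ to its closed subschemes. So we may enlarge $Z$ to a finitely presented closed subscheme with the same fibre over $s$. Theorem \ref{main} gives a presentation over $\sO^h_{S,s}$, in which we may take $U$ and $V$ quasi-compact. It descends to a Nisnevich neighbourhood of $s$ by \cite[IV, \S 8 and 17.7.8]{EGA}.
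\end{proof}

\section{Local rings of global fields}\label{secglob}

In this section we prove Theorem \ref{global}. The arithmetic input is the following case of a theorem of Moret-Bailly.

\begin{theorem}[{\cite[Th\'eor\`eme 1.3]{MB}}]\label{mb}
Let $K$ be a global field, $v$ a non-archimedean place, and $P$ a smooth geometrically irreducible $K$-variety. Let $\mathcal U\subset P(K_v)$ be a non-empty open subset for the $v$-adic topology. Then there are a finite separable extension $L/K$ in which $v$ splits completely, and a point of $P(L)$ which every $K$-embedding $L\to K_v$ sends into $\mathcal U$.
\end{theorem}

\begin{notation}
Let $R,K,v,\Omega$ be as in Theorem \ref{global}, and recall that $n=d-1\geq1$.
\begin{enumerate}
\item $\overline R$ is the valuation ring of $\Omega$. Its residue field is $\bar k$. A point of $X(\Omega)$ is \emph{integral} if it lies in $X(\overline R)$.
\item $Y$ denotes an $n$-dimensional component of $Z_\Omega$, with its reduced structure. It is defined over a finite extension of $K_v$, with valuation ring $R'$ say. Its closure in the regular scheme $X_{R'}$ is a Cartier divisor, flat over $R'$. By definition, $\spc(Y)$ is the geometric closed fibre of this divisor.
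\item $\Gamma$ denotes an $n$-dimensional component of $Z_k$, and $\overline\Gamma$ a reduced component of $Z_{\bar k}$ above it. The components above $\Gamma$ are permuted transitively by the Galois group of $k$.
\item Let $f=(f_1,\dots,f_n)$ be functions on $X_{\bar k}$ with finitely many common zeros on $Z_{\bar k}$. For an effective divisor $E$ on $X_{\bar k}$ supported in $Z_{\bar k}$, we write $(f\cdot E)$ for the length of $E\cap\ZZ(f)$.
\end{enumerate}
\end{notation}

At each point of $E\cap\ZZ(f)$, the $f_i$ and a local equation of $E$ form a system of parameters of a regular local ring. Hence $(f\cdot E)$ is additive in $E$, and it takes products in $f_n$ to sums.

\begin{lemma}\label{count}
Let $f=(f_1,\dots,f_n)$ be functions on $X_{\overline R}$ with finitely many common zeros on $Z_{\bar k}$. Then the number of integral points of $Y\cap\ZZ(f)$, counted with their lengths, is $(f\cdot\spc Y)$.
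\end{lemma}

\begin{proof}
Take $R'$ large enough that $f$ is defined over it, and let $T$ be the intersection of $\ZZ(f)$ with the closure of $Y$ in $X_{R'}$. At each point of its closed fibre, $T$ is defined by $d$ equations which form a system of parameters together with a uniformizer of $R'$. So $T$ is flat over $R'$ at these points. As $R'$ is henselian, $T$ is the disjoint union of a finite flat scheme and a scheme with empty closed fibre. The integral points are the $\Omega$-points of the first part, and its two fibres have the same length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Suppose that there is a presentation. By Proposition \ref{reduction} and Lemma \ref{shrink}(b), there are an affine open $X'\supset\Sigma$ and functions $h=(h_1,\dots,h_n)$ on $X'$ which make $Z\cap X'$ finite over $\A^n_R$. Put $w(\Gamma)=(h\cdot\overline\Gamma)$, computed on $X'$. If $\Gamma$ meets $X'$, then $\overline\Gamma\cap X'_{\bar k}$ surjects onto $\A^n_{\bar k}$, so $w(\Gamma)>0$. This gives (a). The scheme $Z\cap X'\cap\ZZ(h)$ is finite over $R$, so all its $\Omega$-points are integral. By Lemma \ref{count}, $w(\spc Y)$ is the total length of $Y\cap X'_\Omega\cap\ZZ(h)$. The components $Y$ are defined over the algebraic closure of $K$, and conjugate ones are exchanged by its $K$-automorphisms. These preserve the length, which gives (b).

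Conversely, assume (E), and let $w$ satisfy (a) and (b). By Theorem \ref{criterion}, it is enough to find a finite slice containing $\Sigma$.

\Step{1} We choose the equations on the closed fibre. For each $\Gamma$ with $w(\Gamma)>0$, pick a closed point $z_\Gamma\in\Gamma\setminus\Sigma$ on no other component of $Z_k$. Let $\Sigma'$ be the union of $\Sigma$ and these points. By prime avoidance, choose $\bar f_1,\dots,\bar f_{n-1}\in\sO(X_k)$ vanishing on $\Sigma'$, such that $B=Z_k\cap\ZZ(\bar f_1,\dots,\bar f_{n-1})$ has dimension at most one. For $z\in\Sigma'$, choose $u_z\in\sO(X_k)$ which vanishes at $z$, but at no other point of $\Sigma'$ and on no one-dimensional component of $B$.

By (a), no component of weight zero meets $\Sigma'$. Replace $X$ by a principal open neighbourhood of $\Sigma'$ which avoids these components, and in which each $u_z$ has $z$ as its only zero on $B$. This does not change the numbers $w(\spc Y)$. Put $u=\prod_{z\in\Sigma}u_z$ and
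$$a_\Gamma=\big((\bar f_1,\dots,\bar f_{n-1},u)\cdot\overline\Gamma\big),\qquad b_\Gamma=\big((\bar f_1,\dots,\bar f_{n-1},u_{z_\Gamma})\cdot\overline\Gamma\big)>0 .$$
Let $b=\prod_\Gamma b_\Gamma$, let $\mu$ be a positive integer larger than all $a_\Gamma$, and define
$$\bar f_n=u^b\prod_\Gamma u_{z_\Gamma}^{\,b(\mu w(\Gamma)-a_\Gamma)/b_\Gamma}.$$
Then $\bar f=(\bar f_1,\dots,\bar f_n)$ vanishes on $\Sigma$ and has finitely many zeros on $Z_k$. By additivity, $(\bar f\cdot\overline\Gamma)=b\mu\,w(\Gamma)$ for all $\Gamma$. Hence, by (b), the integers
$$m_Y=(\bar f\cdot\spc Y)=b\mu\,w(\spc Y)$$
are equal for conjugate components $Y$. Put $m=\sum_Ym_Y$.

\Step{2} We lift the equations. Fix a closed embedding $X\subset\A^N_R$ and an integer $e>m$ such that the $\bar f_i$ come from $W_e(k)$. Let $Z^\circ$ be the open set where $(Z_\Omega)_{\rm red}$ is smooth of dimension $n$. Its complement has dimension less than $n$. The lifts of $\bar f$ to $W_e^n(R)$ are Zariski dense in $W_e^n(\Omega)$. By Bertini's theorems \cite[6.3]{Jou}, applied to the Veronese embedding, there is a lift $(f_1,\dots,f_n)$ such that
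\begin{enumerate}
\item[(i)] $\ZZ(f_1,\dots,f_{n-1})$ meets $Z_\Omega\setminus Z^\circ$ in a finite set, and each $Y$ in an irreducible curve $C_Y$,
\item[(ii)] $\ZZ(f_1,\dots,f_n)$ avoids $Z_\Omega\setminus Z^\circ$ and meets $Z^\circ$ transversally.
\end{enumerate}
Put $C=Z\cap\ZZ(f_1,\dots,f_{n-1})$. The components of $C_\Omega$ are the pairwise distinct curves $C_Y$ and finitely many points outside $Z^\circ$. By (ii), $f_n$ vanishes identically on none of them. Choose on each component an $\Omega$-point where $f_n\neq0$, and call these the marked points.

\Step{3} We construct a parameter space. Let $K'\subset\Omega$ be a finite purely inseparable extension of $K$ such that $(C_{K'})_{\rm red}$ is geometrically reduced. Let $K'_v\subset\Omega$ be its completion. Let $C^\circ$ be the open set where $(C_{K'})_{\rm red}$ is smooth of dimension one. Then $C^\circ_\Omega$ is a disjoint union of dense open subsets $C_Y^\circ\subset C_Y$.

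The \'etale closed subschemes of $C^\circ$ of degree $m$ are parametrized by a smooth $K'$-scheme, namely the quotient by the symmetric group of the complement of the diagonals in $(C^\circ)^m$. Its geometric connected components are indexed by the numbers of points on the various $C_Y^\circ$. The component given by the numbers $m_Y$ is Galois stable by Step 1. It therefore descends to a smooth geometrically irreducible $K'$-variety $H$. Since $e>m$, the scheme
$$P=\{(D,t)\in H\times W_e\ :\ t|_D=0\}$$
is a vector bundle over $H$. So $P$ is smooth and geometrically irreducible.

Let $\mathcal U\subset P(K'_v)$ be the set of pairs $(D,t)$ such that
\begin{enumerate}
\item[($\alpha$)] all $\Omega$-points of $D$ are integral,
\item[($\beta$)] $t$ has integral coefficients and the same reduction as $f_n$,
\item[($\gamma$)] $t$ is non-zero at the marked points.
\end{enumerate}
This set is open. For ($\alpha$), note that it asks that the characteristic polynomials of the $N$ coordinates on $\sO(D)$ have integral coefficients, and these coefficients are regular functions on $H$. The set $\mathcal U$ is also non-empty. Indeed, by (ii) the zeros of $f_n$ on $C_\Omega$ lie in $C^\circ_\Omega$ and are simple. The integral ones are stable under $\operatorname{Aut}(\Omega/K'_v)$, and by Lemma \ref{count} exactly $m_Y$ of them lie on $C_Y^\circ$. They form a point $D_0\in H(K'_v)$, and $(D_0,f_n)\in\mathcal U$.

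Let $(D,t)\in\mathcal U$. By ($\gamma$), $t$ has finitely many zeros on $C_\Omega$, and they all lie on the curves $C_Y$. By ($\beta$) and Lemma \ref{count}, at most $m_Y$ zeros on $C_Y$ are integral. By ($\alpha$), $D$ already supplies $m_Y$ of them. Thus
\begin{equation}\label{zeros}
\text{the integral zeros of $t$ on $C_\Omega$ are exactly the points of $D$.}
\end{equation}

\Step{4} We descend to $R$. Theorem \ref{mb} gives a finite extension $L/K'$ and a pair $(D,t)\in P(L)$ such that $(\sigma D,\sigma t)\in\mathcal U$ for every $K'$-embedding $\sigma:L\to\Omega$. These are all the $K$-embeddings of $L$ in $\Omega$. The norm $g=N_{L/K}(t)$ is a power of $\prod_\sigma\sigma t$. So it has coefficients in $K\cap\overline R=R$, and it reduces to a power of $\bar f_n$. The scheme $T=C\cap\ZZ(g)$ therefore contains $\Sigma$, and both $T_k$ and $T_K$ are finite.

Let $\Delta$ be the image of $D$ in $T_K$. By \eqref{zeros}, the integral $\Omega$-points of $T$ are the points of the schemes $\sigma D$, and these are exactly the $\Omega$-points above $\Delta$. Hence the coordinates of a point of $\Delta$ are integral over $R$, and its closure is finite over $R$. On the other hand, a point $y\in T_K\setminus\Delta$ is closed in $T$. Otherwise some valuation ring of its residue field would dominate a local ring of $\overline{\{y\}}$ at a point of $T_k$. This valuation would extend $v$, and so would give an integral $\Omega$-point above $y$.

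Remove the finite closed set $T_K\setminus\Delta$ from $Z$. On what remains, $f_1,\dots,f_{n-1},g$ cut out the open subscheme of $T$ whose underlying set is $T_k\cup\overline\Delta$. This set is also closed in $T$. The subscheme is thus affine of finite type, and is a finite union of closed subschemes finite over $R$. So it is finite over $R$, and it is the required slice.

For the last assertion of the theorem, take $w=1$.
\end{proof}

We end with two examples. In the first, every geometric component specializes to the closed fibre, and the obstruction comes from multiplicities alone.

\begin{example}\label{exfive}
Let $R=\mathbb Z_{(5)}$ and $X=\A^2_R$. Let $Z$ be defined by
$$(2y+2y^2+5x)^2+(y^2-y)^2=F_+F_-,\qquad F_\pm=(2\mp i)y+(2\pm i)y^2+5x .$$
The generic fibre is irreducible, with geometric components $\ZZ(F_+)$ and $\ZZ(F_-)$. The closed fibre is three times the line $\Gamma=\ZZ(y)$. Taking $i\equiv2$ in $\mathbb Z_5$, the two components specialize to $2\Gamma$ and $\Gamma$. Condition (b) forces $w(\Gamma)=0$. So there is no presentation at any closed point of $\Gamma$.
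\end{example}

The second example shows that the hypothesis on $R$ in Theorem \ref{global} cannot be dropped. It is in the spirit of the non-contractible curves of \cite[\S 6.7]{BLR}.

\begin{example}\label{exell}
Let $R=\mathbb C[\tau]_{(\tau)}$, $K=\mathbb C(\tau)$ and $X=\A^2_R$. Let $Z$ be defined by
$$y-\tau^6y^3=(1+\tau x)^3 .$$
The substitution $z=\tau(1+\tau x)$, $s=\tau^3y$ identifies $Z_K$ with an affine chart of the constant elliptic curve $E:s-s^3=z^3$, with origin $(0,0)$. The closed fibre of $Z$ is the line $y=1$. So $Z$ is smooth over $R$ with geometrically irreducible fibres.

A non-empty finite slice would be flat over $R$. It would thus contain a closed point of $Z_K$ whose conjugates $P_1,\dots,P_m$ all have coordinates $x,y$ integral over $R$. Fix an extension of the $\tau$-adic valuation to $\overline K$. Each $P_j$ lies in the formal group of $E$, and its parameter satisfies $z(P_j)\equiv\tau\bmod\tau^2$. So $P=\sum_jP_j$ lies in the formal group, with $z(P)\equiv m\tau\bmod\tau^2$. But $P\in E(K)=E(\mathbb C)$, and a constant point of the formal group is the origin. This is a contradiction. By Theorem \ref{criterion}, there is no presentation at any closed point of the closed fibre of $Z$.
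\end{example}

\end{document}
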